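\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Squeezing the toothpaste back with less effort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start the simple exclusion process on $\ZZ$ from the step configuration, and condition it to be in that configuration again at time $t$. Ferrari and Martin showed that this bridge travels a distance of order $t$ in the symmetric case, where the return probability is $e^{-\Theta(\sqrt t)}$, and a distance $(c(p)+o(1))\log t$ in the asymmetric case. We give short elementary proofs, mostly by applying the generator to an exponential function. One constant in their statement, $3/(4\pi^2)$, is $16$ times what their argument yields. We prove that it is nevertheless valid. For that step alone we use a known exact formula for the return probability.
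\end{abstract}

\section{Introduction}

How far can an exclusion process stray if all its particles have to be home by time $t$? Ferrari and Martin \cite{FM} answered this question, following work on random walk bridges on groups \cite{BIK} and in random environments \cite{GP}. Here we prove their theorems again, with the constants they state.

Particles on $\ZZ$ jump one step right at rate $p\in(0,1)$ and one step left at rate $1-p$, and jumps onto occupied sites are suppressed. The process $(X_t)$ starts from the state $O$ in which exactly the negative sites are occupied. Its law is $\PP_p$, or simply $\PP$. The \textit{bridge} is the process on $[0,t]$ conditioned on $X_t=O$. We write $D_t$ for the total displacement of the particles, which is the graph distance from $X_t$ to $O$, and $M_t$ for the position of the front particle.

For $p=1/2$, the return probability is $e^{-\Theta(\sqrt t)}$ (Theorem \ref{return}), and the maximum of $D$ along the bridge is of order $t$ (Theorem \ref{symdist}). For $p\ne1/2$, the bridges with parameters $p$ and $1-p$ coincide (Theorem \ref{duality}), and the maxima of $D$ and $M$ are both close to $c(p)\log t$ (Theorem \ref{asymdist}).

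The proofs in \cite{FM} use Arratia's theorem on the front particle, the Hardy--Ramanujan formula, Liggett's comparison with independent walks, a Poisson time change, the law of the iterated logarithm, Azuma's inequality and estimates for blocking measures. We need none of these. For $p=1/2$ we work with the function $e^{-\theta D}$, and use Harris' inequality in place of a coupling of the bridge. For $p\ne1/2$ we use one first moment bound and one Lyapunov function. From \cite{FM} we keep the encoding by partitions with its bound on the number of available jumps, the splitting of the bridge at its midpoint, the idea of comparing it with the unconditioned process, and the duality argument.

One point needs repair. Theorem 3.5 of \cite{FM} asserts that the symmetric bridge exceeds distance $\alpha t$ for all $\alpha<3/(4\pi^2)$. The Azuma bound in Lemma 3.6 of that paper has exponent
\[
\frac{(t/2)^2}{2\gamma t^{3/2}}=\frac{\sqrt t}{8\gamma},
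\]
but it is recorded there as $\sqrt t/(2\gamma)$. The argument therefore covers only $\alpha<3/(64\pi^2)$, a range which we obtain in a few lines. To reach the stated range we add a separate argument, in Section \ref{constant}. It quotes the determinant formula for $\PP(X_t=O)$ from \cite{DG,Stephan}, which is not elementary and is used nowhere else.

Section \ref{notation} sets up notation. Sections \ref{sym} and \ref{asym} treat the symmetric and asymmetric cases, and Section \ref{remarks} has some questions.

\section{Notation and Preliminaries}\label{notation}

Let $\cU_0$ be the set of states reachable from $O$. For $x\in\cU_0$, let $\lambda_k(x)$ be the displacement of the $k$th particle from the right. Then $x\mapsto(\lambda_1,\lambda_2,\dots)$ is a bijection from $\cU_0$ to the integer partitions, with $D=\sum_k\lambda_k$ and $M=\lambda_1-1$.

Let $J(x)$ be the number of possible leftward jumps. Each finite block of particles offers one jump in each direction, and the infinite block offers one to the right. So $D$ increases by one at rate $p(J+1)$ and decreases by one at rate $(1-p)J$.

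\begin{lemma}\label{basic}
We have $J\le\sqrt{2D}$, and for $\theta>0$,
\[
Z(\theta):=\sum_{x\in\cU_0}e^{-\theta D(x)}\le e^{\pi^2/(6\theta)}.
\]
\end{lemma}

\begin{proof}
$J$ counts the distinct non-zero parts of the partition, so $D\ge1+\dots+J\ge J^2/2$. By Euler's product,
\[
\log Z(\theta)=-\sum_{k\ge1}\log(1-e^{-\theta k})\le-\int_0^\infty\log(1-e^{-\theta u})\,du=\frac{\pi^2}{6\theta}.\qedhere
\]
\end{proof}

We write $L$ for the generator. The total jump rate is at most $D+1$, so the number of jumps is dominated by a Yule process. Hence there is no explosion, and Dynkin's formula applies to functions bounded by a polynomial in $D$.

\section{$p=1/2$}\label{sym}

The jump rates are now symmetric. From the rates for $D$ we read off that $LD=1/2$, so $\EE D_t=t/2$, and that
\begin{equation}\label{key}
\frac{Le^{-\theta D}}{e^{-\theta D}}=J(\cosh\theta-1)-\frac{1-e^{-\theta}}2.
\end{equation}

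\subsection{Return probability}

Theorem 3.4 of \cite{FM} gives the constants $\pi/\sqrt6$ and $\int_0^\infty-\log\Phi(x)\,dx\approx0.4775$, where $\Phi$ is the normal distribution function. The following is slightly stronger.

\begin{theorem}\label{return}
Let $p=1/2$. As $t\to\infty$,
\[
-\frac{\pi}{\sqrt6}\sqrt t\le\log\PP(X_t=O)\le-\frac12\sqrt t+O(\log t).
\]
\end{theorem}

\begin{proof}
By symmetry of the rates, $\PP(X_t=O)=\sum_x\PP(X_{t/2}=x)^2$. The inequalities of Jensen and Cauchy--Schwarz give
\[
e^{-\theta t/4}\le\big(\EE e^{-\theta D_{t/2}/2}\big)^2\le Z(\theta)\,\PP(X_t=O).
\]
Lemma \ref{basic} with $\theta=\pi\sqrt{2/(3t)}$ yields the lower bound.

For the upper bound take $\theta=\theta_s=(t+1-s)^{-1/2}\le1$, so that $\theta'=\theta^3/2$. Use (\ref{key}) and $D\ge J^2/2$, and then maximise over $J$:
\begin{align*}
\frac{(\partial_s+L)e^{-\theta D}}{e^{-\theta D}}
&\le-\frac{\theta^3J^2}4+J(\cosh\theta-1)-\frac{1-e^{-\theta}}2\\
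&\le\frac{(\cosh\theta-1)^2}{\theta^3}-\frac{1-e^{-\theta}}2=-\frac\theta4+O(\theta^2).
\end{align*}
Integrating over $s\in[0,t]$, we get $\PP(X_t=O)\le\EE e^{-D_t}\le e^{-\sqrt t/2+O(\log t)}$.
\end{proof}

\subsection{Distance from the origin}

\begin{theorem}\label{symdist}
Let $p=1/2$, $\alpha<\frac3{4\pi^2}$ and $\beta>\frac14$. As $t\to\infty$,
\[
\PP\Big(\alpha t<\max_{s\in[0,t]}D_s<\beta t\,\Big|\,X_t=O\Big)\to1.
\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
Drive the process by independent Poisson processes of rightward and leftward jump attempts, of rate $1/2$ on each bond. Let $H_i$ be the number of particles strictly to the right of $i$. A rightward attempt on the bond $(i,i+1)$ replaces $H_i$ by $\min(H_{i-1},H_{i+1}+1)$, and a leftward attempt replaces it by $\max(H_{i-1}-1,H_{i+1})$. Both maps preserve the coordinatewise order. The first never lowers $H$, and the second never raises it.

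Since $D=\sum_i(H_i-H_i(O))$, every $D_s$ is increasing in the set of rightward attempts and decreasing in the set of leftward attempts. Harris' inequality for Poisson processes \cite[Theorem 20.4]{LP} says that any two bounded functions with this monotonicity are non-negatively correlated. Applied to the indicators of $\{\max_{s\le t/2}D_s\ge\beta t\}$ and $\{D_t>0\}$, it gives
\[
\PP\Big(\max_{s\le t/2}D_s\ge\beta t\,\Big|\,X_t=O\Big)\le\PP\Big(\max_{s\le t/2}D_s\ge\beta t\Big).
\]
The martingale $D_s-s/2$ has unit jumps, at mean rate $\EE J(X_s)+\frac12\le\sqrt s+\frac12$. Its variance at time $t/2$ is thus $O(t^{3/2})$. As $\beta>1/4$, Doob's inequality shows that the right side above is $O(t^{-1/2})$. Time reversal of the bridge deals with $[t/2,t]$.
\end{proof}

For the lower bound we may assume $\alpha>0$. Put
\[
K(t,n)=\PP\Big(X_t=O,\ \max_{s\le t}D_s\le n\Big).
\]
We must show that $K(t,\alpha t)=o(\PP(X_t=O))$.

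\begin{proof}[Proof of the lower bound for $\alpha<3/(64\pi^2)$]
While $D\le\alpha t$ we have $J\le m:=\sqrt{2\alpha t}$. With $\theta=1/(2m)$, the right side of (\ref{key}) is then at most $-\delta$, where $\delta=1/(8m)+O(m^{-2})$. So $e^{\delta s-\theta D_s}$, stopped when $D$ exceeds $\alpha t$, is a supermartingale, and
\[
K(t,\alpha t)\le e^{-\delta t}=\exp\Big(-\frac{\sqrt t}{8\sqrt{2\alpha}}+O(1)\Big).
\]
Since $1/(8\sqrt{2\alpha})>\pi/\sqrt6$, Theorem \ref{return} finishes the proof.
\end{proof}

\subsection{The constant $3/(4\pi^2)$}\label{constant}

We have now recovered everything that the arguments of \cite{FM} establish for $p=1/2$. To gain the missing factor of $16$, we compare two rates at time $t$: the decay rate of the confined process, and that of the return probability.

\begin{lemma}\label{confine}
There are numbers $\gamma_n\ge(1-o(1))/\sqrt{48n}$ such that
\[
K(t,n)\le e^{-\gamma_n(t-s)}\,\PP(X_s=O)\qquad\text{for all }0\le s\le t.
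\]
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the least eigenvalue of the symmetric matrix $-L$ restricted to the finite set $\{D\le n\}$. By diagonalisation, $K(t,n)$ is a non-negative combination of exponentials $e^{-\gamma t}$ with $\gamma\ge\gamma_n$. Hence $K(t,n)\le e^{-\gamma_n(t-s)}K(s,n)$, and it remains to estimate $\gamma_n$.

Let $f$ be a corresponding eigenvector, extended by zero, with $\sum_xf(x)^2=1$. For $i<j$, let $x^{ij}$ be $x$ with sites $i$ and $j$ exchanged, and put
\[
d(i,j)^2=\sum_{x:\ i\text{ occupied},\ j\text{ empty}}\big(f(x)-f(x^{ij})\big)^2,
\qquad\cE_\ell=\sum_id(i,i+\ell)^2.
\]
Then $\cE_1=2\gamma_n>0$.

The function $d$ satisfies the triangle inequality. Indeed, fix sites $i,j,k$ and group together the states which agree elsewhere. A group in which these three sites are all alike contributes nothing to the three distances. Any other group has three states, labelled by the site that differs from the other two. The values of $f$ on these states form vectors $F_i,F_j,F_k$ indexed by the groups, with $d(i,j)=\|F_i-F_j\|_2$ and likewise for the other pairs. By Cauchy--Schwarz it follows that
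\begin{equation}\label{moving}
\cE_\ell\le\ell^2\cE_1.
\end{equation}

Let $J_\ell(x)$ count the particles having a hole $\ell$ sites to their left, and put $N_\ell=\sum_xJ_\ell(x)f(x)^2$. The $k$th particle has $\lambda_k$ holes to its left, so $\sum_\ell J_\ell=D$ and $\sum_\ell N_\ell\le n$. Counting blocks in each residue class modulo $\ell$ shows that $J_\ell+\ell$ particles have a hole $\ell$ sites to their right. Thus $\cE_\ell$ is the squared distance between two vectors with squared norms $N_\ell+\ell$ and $N_\ell$. By (\ref{moving}),
\[
\sqrt{N_\ell+\ell}\le\sqrt{N_\ell}+\ell\sqrt{\cE_1}.
\]
Squaring gives $2\sqrt{N_\ell\,\cE_1}\ge1-\ell\cE_1$. Therefore
\[
n\ge\sum_{\ell\ge1}\frac{(1-\ell\cE_1)_+^2}{4\cE_1}
\ge\int_1^\infty\frac{(1-u\cE_1)_+^2}{4\cE_1}\,du
=\frac{(1-2\gamma_n)_+^3}{48\gamma_n^2},
\]
which implies the bound on $\gamma_n$.
\end{proof}

Inequality (\ref{moving}) is a case of the sharp moving particle lemma of Chen \cite{Chen}; see \cite{NS} for a related inequality for the Heisenberg chain.

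We now quote the exact formula. With $I_0$ the modified Bessel function, put
\[
w_n(r,s)=\frac{\sqrt{rs}}n\,e^{-(r^2+s^2)/(2n)}I_0(rs/n),
\]
and let $W$ be the operator on $L^2[0,\sqrt t\,]$ with kernel $w_1$. Then
\begin{equation}\label{det}
\PP(X_t=O)=\det(I-W).
\end{equation}
This is \cite[equations (19) and (26)]{Stephan}, with the integral in (26) evaluated by Weber's formula. It is the zero-current case of the formula of Derrida and Gerschenfeld \cite{DG}, also proved in \cite[Theorem 1.1]{IMS}. The constant in the next lemma was found in \cite{DG,Stephan} by expanding in traces. We follow that route, and supply the bound which justifies summing the limits.

\begin{lemma}\label{limit}
As $t\to\infty$, $\;-t^{-1/2}\log\PP(X_t=O)\to\kappa:=\zeta(3/2)/\sqrt{2\pi}$.
\end{lemma}

\begin{proof}
Write $R=\sqrt t$. The kernels $w_n$ are the symmetrised transition densities of the modulus of planar Brownian motion, so they form a semigroup of positive semidefinite kernels on $(0,\infty)$. Also
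\[
w_n(r,s)=g_n(r-s)\,b(rs/n),\qquad b(y)=\sqrt{2\pi y}\,e^{-y}I_0(y),
\]
where $g_n$ is the $N(0,n)$ density. The function $b$ tends to $1$ at infinity, and is bounded by some $B$. Consider
\[
\tr W^n=\int_{[0,R]^n}w_1(r_1,r_2)\cdots w_1(r_n,r_1)\,dr_1\cdots dr_n.
\]
Letting $r_2,\dots,r_n$ range over $(0,\infty)$ gives $\tr W^n\le\int_0^Rw_n(r,r)\,dr\le BR/\sqrt{2\pi n}$. In particular all eigenvalues of $W$ are less than $1$. For fixed $n$, substituting $r_1=Ru$ and $r_k=r_1+y_k$ gives $R^{-1}\tr W^n\to g_n(0)=1/\sqrt{2\pi n}$ by dominated convergence. So by (\ref{det}) and dominated convergence again,
\[
-\frac{\log\PP(X_t=O)}R=\sum_{n\ge1}\frac{\tr W^n}{nR}\to\sum_{n\ge1}\frac1{n\sqrt{2\pi n}}=\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{symdist}]
Fix $u\in(0,1)$. Lemma \ref{confine} with $n=\lfloor\alpha t\rfloor$ and $s=u^2t$, together with Lemma \ref{limit}, gives
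\[
\limsup_{t\to\infty}\frac1{\sqrt t}\log\frac{K(t,\alpha t)}{\PP(X_t=O)}
\le(1-u)\Big(\kappa-\frac{1+u}{\sqrt{48\alpha}}\Big).
\]
If $\alpha<1/(12\kappa^2)$, this is negative for $u$ close to $1$. Finally $\kappa<1.043<\pi/3$, so $1/(12\kappa^2)>3/(4\pi^2)$.
\end{proof}

\section{$p\ne1/2$}\label{asym}

\subsection{Duality}

Here the argument is that of \cite[Theorem 4.1]{FM}. A path $(x_s)$ from $O$ to $O$ makes the same number $k$ of jumps in each direction. The total jump rate in state $x$ is $J(x)+p$, so the path has density
\[
\big(p(1-p)\big)^k\exp\Big(-pt-\int_0^tJ(x_s)\,ds\Big).
\]
Only the factor $e^{-pt}$ distinguishes $p$ from $1-p$. This proves:

\begin{theorem}\label{duality}
We have $\PP_p(X_t=O)=e^{-(2p-1)t}\,\PP_{1-p}(X_t=O)$, and the bridges with parameters $p$ and $1-p$ have the same law.
\end{theorem}

\subsection{Stationarity}

Let $p<1/2$ and $q=p/(1-p)$. The weights $q^{D(x)}$ satisfy detailed balance, and are summable by Lemma \ref{basic}. So the chain is positive recurrent, and $\PP(X_t=O)$ has a positive limit. Reversibility also gives
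\begin{equation}\label{pointwise}
\PP(X_s=x)=q^{D(x)}\,\PP(X_s=O\mid X_0=x)\le q^{D(x)}.
\end{equation}

\subsection{Distance from the origin}

\begin{theorem}\label{asymdist}
Let $p\ne1/2$, $c(p)=1/\big|\log\frac{1-p}p\big|$ and $\epsilon>0$. As $t\to\infty$,
\[
\PP_p\Big((1-\epsilon)c(p)\log t\le\max_{s\in(0,t)}M_s\le\max_{s\in(0,t)}D_s\le(1+\epsilon)c(p)\log t\,\Big|\,X_t=O\Big)\to1.
\]
\end{theorem}

\begin{proof}
We may take $\epsilon<1$ and, by duality, $p<1/2$. Then $\PP(X_t=O)$ stays away from $0$, so we may drop the conditioning. The middle inequality always holds.

For the last inequality, let $n=\lfloor(1+\epsilon)c(p)\log t\rfloor$. By Lemma \ref{basic} with $\theta=n^{-1/2}$, there are at most $e^{\theta n}Z(\theta)=e^{O(\sqrt n)}$ states with $D=n$. By (\ref{pointwise}), the expected number of jumps of $D$ from $n$ to $n+1$ before time $t$ is at most
\[
t\,(n+1)\,q^n\,e^{O(\sqrt n)}=t^{-\epsilon+o(1)}\to0.
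\]

For the first inequality, note that $\lambda_1=M+1$ increases at rate $p$, and decreases at rate $1-p$ unless the front particle is blocked. Put
\[
f=\frac{1-p}{1-2p}\,q^{-\lambda_1}-\lambda_1.
\]
If the front particle is not blocked then $Lf=1-2p$. If it is blocked then $Lf=(1-p)q^{-\lambda_1}-p\ge1-2p$. Let $\tau$ be the first time at which $\lambda_1$ equals $m=\lceil(1-\epsilon)c(p)\log t\rceil+1$. By Dynkin's formula,
\[
(1-2p)\,t\,\PP(\tau\ge t)\le\EE f(X_{\tau\wedge t})-f(O)\le\frac{1-p}{1-2p}\,q^{-m}=O(t^{1-\epsilon}).
\]
Hence $\PP(\tau<t)\to1$.
\end{proof}

\section{Further remarks and questions}\label{remarks}

\begin{enumerate}[(i)]
\item Without (\ref{det}), Lemma \ref{confine} with $s=0$ and Theorem \ref{return} give the lower bound in Theorem \ref{symdist} for $\alpha<1/(8\pi^2)$. This is already more than $3/(64\pi^2)$.
\item The full range needs only that the limit in Lemma \ref{limit} exists and is at most $\pi/3$. Is there an elementary proof of these two facts?
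\item We have placed $t^{-1}\max_sD_s$ for the symmetric bridge asymptotically between $1/(12\kappa^2)\approx0.0767$ and $1/4$. The question of \cite{FM}, whether it converges and to what, is not settled here.
\end{enumerate}

\end{document}
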